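# Exact metric deformation of an arbitrary laser pulse and the sharp limit on its amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized Einstein equations for an arbitrary freely propagating light pulse, with no paraxial approximation and no assumption on its shape, spectrum or polarization. All components of the metric are given, everywhere in space-time, by one integral over pairs of propagation directions. Let the pulse have peak power $P$, length $L$, wavelength $\lambda$ and numerical aperture $N$, and set $Z=\pi N(1+2\pi L/\lambda)$. We prove that the deformation which no change of coordinates can remove is at most $(4GP/c^5)(1+\ln Z)$ for $Z\ge1$, and at most $(4GP/c^5)Z$ for $Z\le1$. Explicit pulses reach this bound within a constant factor for all $Z$, and with ratio tending to one as $Z\to\infty$. The logarithmic law previously found on the axis of a cylinder of light thus becomes a universal upper limit, but approaching it requires focusing. We also bound the offset induced between clocks and the strain at twice the optical frequency.

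## 1. Introduction

Since gravitational waves were first detected [1], there has been renewed interest in metric perturbations that could be produced on demand in a laboratory. Light is an attractive source, because its distribution in space and time can be controlled very finely. One would like to know which pulse gives the largest deformation, and how large that deformation is.

The gravitational field of a thin ray was calculated by Tolman, Ehrenfest and Podolsky [2]. Bonnor [3] found exact solutions for beams that do not diffract, and Rätzel, Wilkens and Menzel [4] treated a thin pulse between its emission and its absorption. Schneiter, Rätzel and Braun [5] included diffraction for a Gaussian beam through an expansion in the divergence angle. Lageyre, d'Humières and Ribeyre [6] then solved the linearized equations on the axis of a cylinder of light of radius $R$ and length $L$. The cylinder appears at a given instant and is followed over two Rayleigh lengths. For $R\gg L$ they obtained

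$$\phi_0\approx\frac{4GP}{c^5}\left[1+\ln\frac{8\pi L}{\lambda}\right].\tag{1}$$

They concluded that the power fixes the deformation, so that tight focusing is unnecessary. For linear polarization they found an additional oscillating part of order $GP/c^5$.

Later studies considered other particular pulses. These include Bessel pulses in the far field [7], trains of non-diffracting cylinders [8], dipole pulses with a numerical evaluation of the signal [9], and Gaussian pulses to first paraxial order with diffraction neglected [10]. To our knowledge, neither an explicit solution nor a sharp limit on the amplitude has been given for a general pulse.

This paper provides both. The solution is Eq. (12) and the limit is Eq. (21). We use two classical tools: the plane-wave representation of a free field [11], and the identity $\Box(\varphi\psi)=2\,\partial\varphi\cdot\partial\psi$ for free waves, familiar from the theory of null forms [12]. The idea of describing a metric through data on the intersection of a light cone with infinity also underlies the null-surface formulation of gravity [13].

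Section 2 defines the source and a gauge-invariant amplitude. Section 3 treats two plane waves, and Section 4 passes to an arbitrary pulse. Section 5 derives the bounds at constant energy and at constant power, and shows that they are reached. Section 6 deals with the oscillatory part. Section 7 compares the results with Eq. (1), and Section 8 concludes.

## 2. Metric deformation generated by a free electromagnetic pulse

We set $c=1$ except in final formulas, take $\eta_{\mu\nu}=\mathrm{diag}(-1,1,1,1)$, and work to first order in $G$. The electromagnetic stress-energy tensor is traceless, so it suffices to find a traceless $h_{\mu\nu}$ with

$$\Box h_{\mu\nu}=-16\pi G\,T_{\mu\nu},\qquad \partial^\mu h_{\mu\nu}=0.\tag{2}$$

The linearized curvature is

$$\mathcal R[h]_{\mu\nu\rho\sigma}=\tfrac12\left(\partial_\nu\partial_\rho h_{\mu\sigma}+\partial_\mu\partial_\sigma h_{\nu\rho}-\partial_\mu\partial_\rho h_{\nu\sigma}-\partial_\nu\partial_\sigma h_{\mu\rho}\right).$$

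By Saint-Venant's theorem, two smooth perturbations on a convex region have the same curvature exactly when they differ by a gauge term $\partial_{(\mu}\xi_{\nu)}$. We then write $h\simeq h'$. We denote by $Y\odot Y'$ the tensor $(Y_\mu Y'_\nu+Y_\nu Y'_\mu)/2$. Thus $Y\odot\partial I\simeq0$ for any constant $Y$ and any function $I$.

**The amplitude.** Let $|h|$ be the largest value of $|h(Y,Y')|$, where each of $Y,Y'$ is either the unit time vector of the laboratory or a unit spatial vector. We define

$$\Phi=\inf_{h'\simeq h}\ \sup_x|h'(x)|.\tag{3}$$

This is the part of the deformation that no choice of gauge can remove. It bounds measurements. Indeed, a linear signal $\int\theta^{\mu\nu}h_{\mu\nu}\,d^4x$, with $\theta$ symmetric, conserved and compactly supported, is gauge invariant. Its modulus is therefore at most $\Phi\int\sum|\theta^{\mu\nu}|\,d^4x$.

**The source.** With $\mathbf F=\sqrt{\epsilon_0/2}\,(\mathbf E+i\mathbf B)$ we have $T=\tau(\mathbf F,\mathbf F)$, where

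$$\begin{aligned}
\tau_{00}(\mathbf F,\mathbf F')&=\mathrm{Re}\,\bar{\mathbf F}\cdot\mathbf F',\qquad
\tau_{0i}(\mathbf F,\mathbf F')=\mathrm{Re}\,i(\bar{\mathbf F}\times\mathbf F')_i,\\
\tau_{ij}(\mathbf F,\mathbf F')&=\mathrm{Re}\left(\delta_{ij}\bar{\mathbf F}\cdot\mathbf F'-\bar F_iF'_j-\bar F_jF'_i\right).
\end{aligned}\tag{4}$$

The form $\tau$ is symmetric, real-bilinear and traceless. For each pair $Y,Y'$ as above,

$$\tau(\mathbf F,\mathbf F')(Y,Y')=\mathrm{Re}\,\bar{\mathbf F}\cdot M\mathbf F',\qquad \|M\|=1.\tag{5}$$

Here $M$ is the identity, the map $-iY\times$, or $(Y\cdot Y')\mathbb 1-YY'^{T}-Y'Y^{T}$. These matrices are Hermitian, with eigenvalues among $0$, $\pm1$ and $Y\cdot Y'$.

Every vacuum Maxwell field of finite energy is a superposition of plane waves [11]:

$$\mathbf F(t,\mathbf x)=-\frac1{2\pi}\int\dot{\mathbf a}(t-\mathbf n\cdot\mathbf x,\mathbf n)\,d\Omega,\qquad \mathbf n\times\mathbf a=-i\mathbf a.\tag{6}$$

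The function $\mathbf a(u,\mathbf n)$ is square integrable, and the dot denotes $\partial_u$. At large distance $\mathbf F(u+r,r\mathbf n)\sim\mathbf a(u,\mathbf n)/r$, so $|\mathbf a|^2$ is the power per unit solid angle.

By a *pulse* we mean a nonzero field (6) for which $\mathbf a$ is smooth and decreases, with all its derivatives, faster than any power of $u$. Pulses are dense among fields of finite energy. Their stress-energy is exactly conserved.

We define the energy $E$, the peak power $P$, the length $L$ and the root-mean-square wave number $k=2\pi/\lambda$ by

$$\begin{aligned}
E&=\iint|\mathbf a|^2\,du\,d\Omega,& P&=\sup_{t,\mathbf x}\int|\mathbf a(t-\mathbf n\cdot\mathbf x,\mathbf n)|^2\,d\Omega,\\
L&=E/P,& k^2&=\frac1E\iint|\dot{\mathbf a}|^2\,du\,d\Omega.
\end{aligned}\tag{7}$$

Thus $P$ is the largest instantaneous power through a distant sphere, whatever its centre.

Finally, the pulse has *aperture at most* $N$ if $\mathbf a$ vanishes outside a set $\Sigma$ of directions in which $|\mathbf n-\mathbf n'|\le2N$. A cone of half-angle $\vartheta\le\pi/2$ has $N=\sin\vartheta$. The value $N=1$ imposes no restriction.

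## 3. Resolution in the simple case of two plane waves

Take two directions $\mathbf n\ne\pm\mathbf n'$. From now on we write

$$s=|\mathbf n-\mathbf n'|,\quad u=t-\mathbf n\cdot\mathbf x,\quad u'=t-\mathbf n'\cdot\mathbf x,\quad \mathbf a=\mathbf a(u,\mathbf n),\quad \mathbf a'=\mathbf a(u',\mathbf n').$$

The gradients $l=\partial u$ and $l'=\partial u'$ are null, and $2\,l\cdot l'=-s^2$. Hence

$$\Box\tau(\mathbf a,\mathbf a')=-s^2\,\tau(\dot{\mathbf a},\dot{\mathbf a}'),\qquad \Box\tau(\mathbf a,\mathbf a)=0.\tag{8}$$

Moreover $\tau(\mathbf a,\mathbf a)=|\mathbf a|^2\,l\odot l\simeq0$, because $|\mathbf a|^2l$ is a gradient.

Equation (8) inverts the d'Alembertian on an interference term at the cost of a factor $s^{-2}$. This factor is not integrable over directions. We now show that its singularity is a gauge effect.

Choose a right-handed orthonormal frame $(p,e,m)$ such that

$$\mathbf n=\kappa m+\sigma p,\qquad \mathbf n'=\kappa m-\sigma p,\qquad \sigma=s/2,\quad \kappa=\sqrt{1-\sigma^2}.$$

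The polarization condition in Eq. (6) gives

$$\mathbf a=\frac{z}{\sqrt2}(\kappa p-\sigma m+ie),\qquad \mathbf a'=\frac{z'}{\sqrt2}(\kappa p+\sigma m+ie),$$

with $|z|=|\mathbf a|$ and $|z'|=|\mathbf a'|$. It follows that

$$\begin{gathered}
\bar{\mathbf a}\cdot\mathbf a'=\kappa^2\bar zz',\qquad \bar{\mathbf a}\times\mathbf a'=\kappa\bar zz'(im-\sigma e),\\
2\,\bar{\mathbf a}\odot\mathbf a'=\bar zz'\left(\kappa^2p\odot p-\sigma^2m\odot m+e\odot e-2i\sigma\,m\odot e\right).
\end{gathered}$$

Put $\bar zz'=\alpha+i\gamma$ and $\beta_\mu=(\kappa,-m)$, and regard $p,e,m$ as covectors with zero time component. Equation (4) becomes

$$\tau(\mathbf a,\mathbf a')=\alpha\left(\beta\odot\beta-\sigma^2e\odot e\right)+2\sigma\gamma\,\beta\odot e.\tag{9}$$

Let $\bar l=(l+l')/2$ and $D_\pm=\partial_u\pm\partial_{u'}$. Then $\beta=\kappa\bar l-\sigma^2m$, and $\partial=\bar lD_+-\sigma pD_-$ on functions of $(u,u')$. These identities have two consequences.

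First,

$$\partial\wedge\beta=-\sigma^2(\bar l\wedge m)D_+-\sigma(p\wedge\beta)D_-$$

carries a factor $\sigma$. For constant $Y,Y'$, the curvature of $\alpha\,Y\odot Y'$ is a sum of terms $(\partial\wedge Y)(\partial\wedge Y')\alpha$. Each term of Eq. (9) therefore has a curvature proportional to $\sigma^2$. Thus *$s^{-2}\mathcal R[\tau(\mathbf a,\mathbf a')]$ is a combination of second derivatives of $\alpha$ and $\gamma$ in $(u,u')$, with coefficients bounded uniformly in the two directions.*

Second, define $I=\int_0^\infty\alpha(u-v,u'-v)\,dv$, so that $D_+I=\alpha$. Subtracting the gauge term $\kappa\,\beta\odot\partial I$ from Eq. (9) gives

$$\tau(\mathbf a,\mathbf a')\simeq\tilde\tau=-\sigma^2\alpha\,(e\odot e+\beta\odot m)+2\sigma\gamma\,\beta\odot e+\kappa\sigma(D_-I)\,\beta\odot p.\tag{10}$$

Consider the first two terms together. Their $00$ component is zero, and their $0i$ part is $\kappa\sigma(\gamma e-\sigma\alpha m/2)$. Their spatial part has eigenvalues $0$ and $\pm\sigma\sqrt{\sigma^2\alpha^2+\gamma^2}$. Their norm is therefore at most $\sigma|\mathbf a||\mathbf a'|$. For the last term we use $|\beta\odot p|=1/2$ and apply the Cauchy–Schwarz inequality to $D_-I$. We obtain

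$$|\tilde\tau|\le\frac s2\left[|\mathbf a||\mathbf a'|+\tfrac12A_1(\mathbf n)A_0(\mathbf n')+\tfrac12A_0(\mathbf n)A_1(\mathbf n')\right],\tag{11}$$

where $A_0^2=\int|\mathbf a|^2du$ and $A_1^2=\int|\dot{\mathbf a}|^2du$. This holds at every event.

## 4. Resolution for an arbitrary light pulse

### A. The solution

The difference $\mathbf a-\mathbf a'$ is itself a Maxwell field, so $\tau(\mathbf a-\mathbf a',\mathbf a-\mathbf a')$ is conserved and traceless. By Eq. (8), its d'Alembertian is $2s^2\tau(\dot{\mathbf a},\dot{\mathbf a}')$.

Since $\mathbf a$ is smooth, this tensor and all its space-time derivatives are $O(s^2)$, locally uniformly in $x$. We may thus divide by $s^2$, integrate over both directions, and differentiate under the integral. Equation (6) gives $T=(2\pi)^{-2}\iint\tau(\dot{\mathbf a},\dot{\mathbf a}')\,d\Omega\,d\Omega'$. We conclude that

$$\boxed{\,h_{\mu\nu}(x)=-\frac{2G}{\pi c^5}\iint\frac{\tau_{\mu\nu}(\mathbf a-\mathbf a',\mathbf a-\mathbf a')}{|\mathbf n-\mathbf n'|^2}\,d\Omega\,d\Omega'\,}\tag{12}$$

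*is a smooth, traceless solution of Eq. (2) on all of space-time, for every pulse.* It contains no cutoff and no integration over the history of the source.

### B. Agreement with the retarded field

We must check that Eq. (12) contains no extraneous incoming gravitational wave. Following the prescription of Ref. [6], we switch the source on at a time $t=-D$. Let $h^D$ solve the wave equation in (2) with zero data at that time.

The terms $\tau(\mathbf a,\mathbf a)$ and $\tau(\mathbf a',\mathbf a')$ have no curvature, so

$$\mathcal R[h]=\frac{4G}{\pi}\iint s^{-2}\,\mathcal R[\tau(\mathbf a,\mathbf a')]\,d\Omega\,d\Omega'.\tag{13}$$

By Section 3, $\mathcal R[h]$ and its first derivatives are bounded by a constant times $Q^2$, where $Q=\sum_{j\le3}\int|\partial_u^j\mathbf a|\,d\Omega$. By Eq. (6), so are $T$ and $\partial T$.

Fix an event $(t,\mathbf x)$ and put $r=t+D$. At the point $(-D,\mathbf x+r\mathbf y)$, with $|\mathbf y|=1$, the argument of $\mathbf a$ is $t-\mathbf n\cdot\mathbf x-r(1+\mathbf n\cdot\mathbf y)$. The decay of $\mathbf a$ then gives $Q=O(1/r)$, uniformly in $\mathbf y$.

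At the initial time, the derivatives of $h^D$ up to third order are either zero or multiples of $T$ and $\partial T$. Hence $\Psi=\mathcal R[h-h^D]$ and $\partial\Psi$ are $O(r^{-2})$ on this sphere. Since $\Box\Psi=0$, Kirchhoff's formula expresses $\Psi(t,\mathbf x)$ as the mean of $\Psi+r(\partial_r+\partial_t)\Psi$ over the sphere. Therefore

$$\mathcal R[h^D](t,\mathbf x)=\mathcal R[h](t,\mathbf x)+O(1/D).\tag{14}$$

The curvature of Eq. (12) is thus the retarded one, with the switch-on moved to the remote past.

### C. Multipole form

The component $h_{00}$ has a simple exact expression. Let $H_J=1+\frac12+\dots+\frac1J$, with $H_0=0$. The Legendre polynomials $\mathsf P_J$ satisfy $\int_{-1}^1(1-\mathsf P_J(y))(1-y)^{-1}dy=2H_J$. The quadratic form $\iint|\varphi(\mathbf n)-\varphi(\mathbf n')|^2s^{-2}d\Omega\,d\Omega'$ therefore has the eigenvalue $4\pi H_J$ on spherical harmonics of degree $J$.

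Expand $\mathbf n\mapsto\mathbf a(t-\mathbf n\cdot\mathbf x,\mathbf n)$ in the vector harmonics $(\mathbf X_{jm}+i\mathbf n\times\mathbf X_{jm})/\sqrt2$. Their Cartesian components have degrees $j$, $j-1$ and $j+1$, with respective weights $\frac12$, $\frac{j+1}{2(2j+1)}$ and $\frac{j}{2(2j+1)}$ [14]. The weighted mean of $H_J$ is $(H_{j-1}+H_{j+1})/2$, and rotation invariance excludes cross terms. Hence

$$h_{00}(x)=-\frac{4G}{c^5}\sum_{j\ge1}(H_{j-1}+H_{j+1})\,P_j(x),\tag{15}$$

where $P_j(x)$ is the instantaneous power in the multipoles of order $j$ about the event $x$. The deformation is a power multiplied by the logarithm of a multipole order. We now determine how much of it is independent of the gauge.

## 5. Results and analysis

Both upper bounds rest on separating nearly parallel pairs of waves from the others. For $\varepsilon>0$ write

$$\frac1{s^2}=K_1+K_2,\qquad K_1=\frac1{s^2+\varepsilon^2},\qquad K_2=\frac{\varepsilon^2}{s^2(s^2+\varepsilon^2)},$$

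and set $\zeta=\sqrt{1+4N^2/\varepsilon^2}$, which ranges over $(1,\infty)$.

Around a fixed direction, $d\Omega'=2\pi s\,ds$. By the Cauchy–Schwarz inequality (Schur's test), a kernel $K(s)\ge0$ thus acts on $L^2(\Sigma)$ with norm at most $2\pi\int_0^{2N}Ks\,ds$. Furthermore $K_1=\int_0^\infty e^{-v(s^2+\varepsilon^2)}dv$ is a mixture of Gaussian kernels, so it is positive semidefinite. As operators on $L^2(\Sigma)$,

$$0\le K_1\le2\pi\ln\zeta,\qquad \|sK_2\|\le2\pi\varepsilon\arctan\frac{2N}{\varepsilon}\le\frac{2\pi^2N}{\zeta}.\tag{16}$$

The last step is the inequality $\vartheta\le\frac\pi2\sin\vartheta$ on $[0,\pi/2]$. We shall also need the function

$$f(Z)=\inf_{\zeta>1}\left(\ln\zeta+\frac Z\zeta\right)=\begin{cases}Z,&Z\le1,\\ 1+\ln Z,&Z\ge1.\end{cases}\tag{17}$$

### A. Study at constant energy

A clock held at $\mathbf x$ gains the proper time $W(\mathbf x)=-\frac12\int h_{00}\,dt$ as the pulse passes. This is the quantity accumulated in the clock experiment suggested in Ref. [6].

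At fixed $\mathbf x$, the field (12) decays rapidly in time, so $\partial_i\partial_jW=\int\mathcal R_{0i0j}\,dt$. The curvature thus determines $W$ up to an affine function. A linear term would describe a common kick given to the supports of the clocks. We exclude it by requiring sublinear growth at infinity, which Eq. (19) below confirms.

Set $\Gamma_{\mathbf x}=\int\mathrm{Re}\,\bar{\mathbf a}\cdot\mathbf a'\,dt$, evaluated at the position $\mathbf x$. Equation (12) gives

$$W(\mathbf x)-W(\mathbf y)=\frac{2G}{\pi}\iint(K_1+K_2)(\Gamma_{\mathbf y}-\Gamma_{\mathbf x})\,d\Omega\,d\Omega'.\tag{18}$$

By Eq. (16), $\iint K_1\Gamma_{\mathbf x}$ lies between $0$ and $2\pi E\ln\zeta$ for every $\mathbf x$.

The correlation $\Gamma_{\mathbf x}$ depends on position only through the delay $(\mathbf n-\mathbf n')\cdot\mathbf x$. With $d=|\mathbf x-\mathbf y|$, this gives $|\Gamma_{\mathbf y}-\Gamma_{\mathbf x}|\le s\,d\,A_0(\mathbf n)A_1(\mathbf n')$. Since $\|A_0\|\,\|A_1\|=kE$, the integral containing $K_2$ is at most $2\pi^2NkdE/\zeta$ in modulus.

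Adding the two parts and optimizing over $\zeta$, we find that *for every pulse and any two clocks a distance $d$ apart,*

$$|W(\mathbf x)-W(\mathbf y)|\le\frac{4GE}{c^5}\,f(\pi Nkd).\tag{19}$$

### B. Study at constant power

To bound $\Phi$ we choose the gauge pair by pair. Define

$$h'=\frac{4G}{\pi}\left[\iint K_1\,\tau(\mathbf a,\mathbf a')-\pi\ln\zeta\int\tau(\mathbf a,\mathbf a)+\iint K_2\,\tilde\tau\right],\tag{20}$$

where the integrals run over directions. By Eq. (10), the last integrand and its space-time derivatives are locally $O(1/s)$, which is integrable. Hence $h'$ is smooth, and its curvature can be computed under the integrals.

The middle term has no curvature, and $\tilde\tau\simeq\tau$. Comparison with Eq. (13) gives $\mathcal R[h']=\mathcal R[h]$, so $h'\simeq h$.

By Eq. (5), a component of the first two terms in the bracket equals

$$\mathrm{Re}\,\big\langle\mathbf a,\ [(K_1-\pi\ln\zeta)\otimes M]\,\mathbf a\big\rangle_{L^2(\Sigma)}.$$

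Equation (16) gives $\|K_1-\pi\ln\zeta\|\le\pi\ln\zeta$, and $\|\mathbf a\|^2\le P$ at every event. These two terms together are therefore bounded by $\pi P\ln\zeta$.

By Eqs. (11) and (16), the third term is bounded by $\pi^2N(P+kE)/\zeta$. Thus, everywhere,

$$|h'|\le4GP\left[\ln\zeta+\frac{\pi N(1+kL)}{\zeta}\right].$$

Optimizing over $\zeta$ gives our main result. *Every pulse of aperture at most $N$ satisfies*

$$\boxed{\,\Phi\le\frac{4GP}{c^5}\,f(Z),\qquad Z=\pi N\left(1+\frac{2\pi L}{\lambda}\right).\,}\tag{21}$$

The same proof covers angular tails, such as those of a Gaussian beam. Suppose that the directions outside $\Sigma$, taken alone, have values of $P$, $E$ and $k^2E$ at most $\delta^2$ times those of the whole pulse. Use Eq. (20) on $\Sigma\times\Sigma$, and $s^{-2}\tilde\tau$ for all other pairs. The kernel $1/s$ has norm at most $4\pi$ on the sphere, so Eq. (21) holds with $f(Z)$ replaced by $f(Z)+4\delta(1+kL)$.

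### C. Pulses that reach the bounds

Below, $C$ and $c_0$ denote positive absolute constants whose values may change from line to line.

**The pulses.** Fix $P>0$, $0<N\le1$, a frequency $\omega>0$ and a duration $t_0\ge8/\omega$. We take the circularly polarized pulse

$$\mathbf a(u,\mathbf n)=\psi(u)\,e^{-i\omega u}\,\mathbf b(\mathbf n).\tag{22}$$

The smooth envelope $\psi$ is supported in $[0,t_0]$ and equals $1$ on $[1/\omega,\,t_0-1/\omega]$. It satisfies $0\le\psi\le1$ and $|\dot\psi|\le2\omega$.

The angular profile is $\mathbf b=b_0\,\varrho(\mathbf n_\perp/r_0)\,\hat{\mathbf e}(\mathbf n)$ for $n_z>0$, and zero otherwise. Here $r_0=N/2$, and $\varrho\ge0$ is a fixed smooth bump in the unit disk. The vector $\hat{\mathbf e}(\mathbf n)$ is the image of $(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$ under the smallest rotation taking $\hat{\mathbf z}$ to $\mathbf n$. We choose $b_0>0$ so that $\int|\mathbf b|^2d\Omega=P$.

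This pulse has peak power $P$ and aperture at most $N$. Its length is $L=\int\psi^2du=t_0+O(1/\omega)$, and $k=\omega+O(1/t_0)$. Hence $Z$ is comparable to $N\omega t_0$.

The rotations involved are by at most $\pi/6$, so $|\hat{\mathbf e}-\hat{\mathbf e}'|\le\pi/3$. Also $b_0^2$ is comparable to $P/r_0^2$, and $\mathbf b$ has Lipschitz constant at most $Cb_0/r_0$. These facts give

$$\mathrm{Re}\,\bar{\mathbf b}\cdot\mathbf b'\ge\tfrac25|\mathbf b||\mathbf b'|,\qquad \iint_{s\le r_0}\frac{|\mathbf b-\mathbf b'|^2}{s^2}\,d\Omega\,d\Omega'\le CP.\tag{23}$$

**A gauge-invariant signal.** On the transverse segment $|x|\le d$ of the $x$ axis, consider the integrated tidal field

$$S=\iint(d-|x|)\,\mathcal R_{0x0x}\,dx\,dt=W(d\hat{\mathbf x})+W(-d\hat{\mathbf x})-2W(0).$$

By Eq. (12), the curvature on this segment vanishes outside a time interval of length $t_0+Nd$. We may therefore insert a weight $w(t)$ equal to $1$ on that interval. We let $w$ fall to zero along two piecewise quadratic ramps of duration $d$, so that

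$$\int|w|\,dt=t_0+Nd+d,\qquad \int|\dot w|\,dt=2,\qquad \int|\ddot w|\,dt=8/d.$$

In any gauge,

$$\mathcal R_{0x0x}=-\tfrac12\partial_x^2h'_{00}+\partial_t\partial_xh'_{0x}-\tfrac12\partial_t^2h'_{xx}.$$

After integration by parts, the three terms contribute at most $2(t_0+Nd+d)$, $4d$ and $4d$ times $\sup|h'|$. Consequently

$$\Phi\ge\frac{S}{2t_0+12d}.\tag{24}$$

**The size of the signal.** Let $v=d\,(n_x-n'_x)$ and $B(v)=\int\psi(t)\psi(t+v)\,dt$. Equation (18) yields

$$S=\frac{4G}{\pi}\iint\mathrm{Re}(\bar{\mathbf b}\cdot\mathbf b')\,\frac{B(0)-B(v)\cos\omega v}{s^2}\,d\Omega\,d\Omega'.$$

On the support of the integrand, $B(0)\ge B(v)\ge t_-$, where $t_-=t_0-2/\omega-Nd$. The first inequality of Eq. (23) then gives

$$S\ge\frac{4G}{\pi}\,t_-\,J,\qquad J=\iint\mathrm{Re}(\bar{\mathbf b}\cdot\mathbf b')\,\frac{1-\cos\omega v}{s^2}\,d\Omega\,d\Omega'.\tag{25}$$

We estimate $J$ in terms of $X=\omega r_0d$.

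For $X=1$ we have $|\omega v|\le2$, so $1-\cos\omega v\ge(\omega v)^2/4$. We also have $s\le2r_0$. In the variable $\mathbf y=\mathbf n_\perp/r_0$ this gives

$$J\ge\frac{b_0^2r_0^2}{40}\iint\varrho(\mathbf y)\varrho(\mathbf y')\,(y_1-y_1')^2\,d^2y\,d^2y'\ge c_0P.\tag{26}$$

For $X\ge1$ we restrict the nonnegative integrand to $r_0/X\le s\le r_0$ and write

$$2\,\mathrm{Re}\,\bar{\mathbf b}\cdot\mathbf b'=|\mathbf b|^2+|\mathbf b'|^2-|\mathbf b-\mathbf b'|^2.$$

By Eq. (23), the last term costs at most $CP$. The first two contribute equally, by symmetry.

Now fix $\mathbf n$ in the support of $\mathbf b$ and let $\mathbf n'$ turn around it at fixed $s$. The mean of $\cos\omega v$ is at most $|\mathsf J_0(y)|$, where $\mathsf J_0$ is the Bessel function and

$$y=\omega d\,s\sqrt{1-s^2/4}\;|\mathbf n\times\hat{\mathbf x}|\ge\frac{Xs}{2r_0}.$$

Since $|\mathsf J_0(y)|\le y^{-1/2}$, we obtain

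$$J\ge2\pi P\int_{r_0/X}^{r_0}\left(1-\sqrt{\frac{2r_0}{Xs}}\right)\frac{ds}{s}-CP\ge2\pi P\,(\ln X-C).\tag{27}$$

**Consequences.** First take $X=1$. Then $t_-\ge t_0/2$, and $d/t_0$ is comparable to $1/Z$. Equations (24)–(26) give $\Phi\ge c_0GP\,Z/(1+Z)$.

For large $Z$, take instead $d=t_0/\ln Z$. Then $X$ is comparable to $Z/\ln Z$, and $t_-/(2t_0+12d)=\frac12-O(1/\ln Z)$. We insert Eq. (27) into Eqs. (24) and (25).

Combining the two choices, *the pulses (22) satisfy*

$$\Phi\ge c_0\,\frac{GP}{c^5}\,f(Z)\quad\text{for all }Z,\qquad
\Phi\ge\frac{4GP}{c^5}\,(\ln Z-\ln\ln Z-C)\quad\text{for }Z\ge3.\tag{28}$$

The bound (21) therefore has the right order in both regimes. Its coefficient $4$ cannot be lowered, at any aperture.

Finally, let $t_0\to\infty$ at fixed $d$, with $X\ge1$. Then $Pt_-/E\to1$, and one of the two offsets $W(\pm d\hat{\mathbf x})-W(0)$ is at least $S/2\ge4GE\,[\ln(Nkd)-C]$. Equation (19) is thus sharp up to a constant added to $f$. The leading term agrees with the potential $h_{00}\approx-8GP\ln d$ of a steady ray [2,3], which checks our normalization.

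## 6. Resolution for the oscillatory part

Suppose that the pulse is monochromatic during some interval of $u$:

$$\mathbf a=\mathbf a_+(\mathbf n)\,e^{-i\omega u}+\mathbf a_-(\mathbf n)\,e^{i\omega u}.$$

The two terms are the two circular polarizations, with powers $P_\pm=\int|\mathbf a_\pm|^2d\Omega$. We work in the interior of the convex region where $u$ lies in this interval for all $\mathbf n\in\Sigma$.

In this region $\bar zz'$ is the sum of a static function of $u-u'$ and a function $\alpha_2+i\gamma_2$ of $u+u'$. The latter oscillates at $2\omega$ and satisfies

$$|\alpha_2+i\gamma_2|\le|\mathbf a_-||\mathbf a'_+|+|\mathbf a_+||\mathbf a'_-|.$$

A function of $u+u'$ times $\bar l\odot Y$, with $Y$ constant, is pure gauge. In the oscillating part of Eq. (9) we may therefore replace $\beta$ by $-\sigma^2m$. By Eq. (13), the oscillating curvature is that of

$$h^{(2)}=\frac{G}{\pi}\iint\left[\alpha_2\left(\sigma^2m\odot m-e\odot e\right)-2\sigma\gamma_2\,m\odot e\right]d\Omega\,d\Omega'.\tag{29}$$

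This tensor is purely spatial, so $2\omega^2h^{(2)}_{ij}$ is the oscillating part of $\mathcal R_{0i0j}$. It is thus the gauge-invariant strain felt by free test masses.

In the basis $(m,e)$, the integrand is a symmetric traceless matrix of norm $|\alpha_2+i\gamma_2|$, multiplied on both sides by $\mathrm{diag}(\sigma,1)$. Its norm is therefore at most $|\alpha_2+i\gamma_2|$. If $\Omega_\Sigma$ is the solid angle of $\Sigma$, the Cauchy–Schwarz inequality gives

$$|h^{(2)}|\le\frac{2G}{\pi c^5}\,\Omega_\Sigma\sqrt{P_+P_-}.\tag{30}$$

The oscillation vanishes for a single circular polarization, at any aperture. For a narrow cone, $\Omega_\Sigma\approx\pi N^2$, so it is suppressed by $N^2$.

This order is attained. Take a uniformly lit, linearly polarized cone, regarded as a limit of smooth profiles, and let $N\to0$. At the focus, $\alpha_2\sim(2P_+/\Omega_\Sigma)\cos2\omega t$, and $e\odot e$ averages to half the transverse identity. Equation (29) then gives one half of the bound (30).

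## 7. Discussion

Since $N\le1$, we have $Z\le8\pi L/\lambda$ whenever $L\ge0.6\lambda$. Equation (21) then implies

$$\Phi\le\frac{4GP}{c^5}\left[1+\ln\frac{8\pi L}{\lambda}\right].$$

Expression (1) was derived as an on-axis estimate for one model. It turns out to bound every such pulse throughout space-time, including twisted, dipole and multi-beam configurations. By Eq. (28), it is reached to leading order at fixed aperture as $L/\lambda\to\infty$.

The independence of focusing inferred in Ref. [6] does not hold for the invariant amplitude. A spot of radius $R$ corresponds to the diffraction angle $N=\lambda/\pi R$, for which

$$Z=\frac{\lambda+2\pi L}{R}.$$

For $R\gg L\gg\lambda$, the bound (21) is approximately $8\pi GE/(c^4R)$, which tends to zero as the beam widens. For a free pulse, any larger value found in a particular gauge can be removed by changing coordinates. That the additive constant in the logarithmic potential of a non-diffracting pulse is a gauge term was already known; see, for example, Ref. [10]. Equations (21) and (28) determine what can remain when diffraction and all gauge transformations are included.

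The table evaluates our bounds for $\lambda=0.8\ \mu$m and $L=20\ \mu$m. We take $P=1$ PW in Eq. (21) and $P_+=P_-=0.5$ PW in Eq. (30). For these parameters Eq. (1) gives $8.2\times10^{-37}$, independently of $R$.

| Focusing | $Z$ | Bound on $\Phi$ | Bound on the strain at $2\omega$ |
|---|---|---|---|
| All directions | $497$ | $7.9\times10^{-37}$ | $1.1\times10^{-37}$ |
| $R=5\ \mu$m | $25$ | $4.7\times10^{-37}$ | $7.2\times10^{-41}$ |
| $R=1$ cm | $0.013$ | $1.4\times10^{-39}$ | $1.8\times10^{-47}$ |

The order of magnitude $10^{-37}$ of Ref. [6] thus requires a focused pulse. For clocks one metre apart, Eq. (19) limits the offset due to a 525 J pulse at this wavelength to about $10^{-48}$ s, however the pulse is shaped.

These results hold to first order in $G$ and concern the field of light propagating in vacuum. The laser, the mirrors and the beam dump have gravitational fields of their own, which must be added in an experiment. Conversion in an external static field is also outside our setting.

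## 8. Conclusion

The metric deformation of any free light pulse is given by Eq. (12), which includes diffraction exactly and respects the conservation of energy and momentum.

Its gauge-invariant amplitude obeys the sharp law (21), which depends only on the peak power and on one number $Z$, roughly the ratio of pulse length to spot size. For long, focused pulses, the largest possible amplitude is proportional to the power and grows as $\ln Z$. For short, wide pulses, it is set by the energy divided by the width.

The offset between clocks is limited by the energy through Eq. (19), and the strain at twice the optical frequency by the solid angle of the beam through Eq. (30). All three limits increase with the aperture, so a laboratory source should be focused as tightly as is practical.

## References

[1] B. P. Abbott *et al.*, Phys. Rev. Lett. **116**, 061102 (2016).

[2] R. C. Tolman, P. Ehrenfest and B. Podolsky, Phys. Rev. **37**, 602 (1931).

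[3] W. B. Bonnor, Commun. Math. Phys. **13**, 163 (1969).

[4] D. Rätzel, M. Wilkens and R. Menzel, New J. Phys. **18**, 023009 (2016).

[5] F. Schneiter, D. Rätzel and D. Braun, Class. Quantum Grav. **35**, 195007 (2018).

[6] P. Lageyre, E. d'Humières and X. Ribeyre, Phys. Rev. D **105**, 104052 (2022), arXiv:2108.00896.

[7] E. Atonga *et al.*, *Gravitational waves from high-power twisted light*, arXiv:2309.04191.

[8] R. Falcone and C. Conti, *Cumulative effects of laser-generated gravitational shock waves*, arXiv:2503.05001.

[9] *Stringent requirements for detecting light-induced gravitational effects using interferometry*, arXiv:2506.05534.

[10] V. P. Stefanov, I. Y. Rybak and A. Stefanov, *Polarimetry as a tool for probing of gravity*, arXiv:2612.16536.

[11] E. T. Whittaker, Math. Ann. **57**, 333 (1903); P. D. Lax and R. S. Phillips, *Scattering Theory* (Academic Press, 1967).

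[12] S. Klainerman and M. Machedon, Commun. Pure Appl. Math. **46**, 1221 (1993).

[13] S. Frittelli, C. Kozameh and E. T. Newman, J. Math. Phys. **36**, 4984 (1995).

[14] D. A. Varshalovich, A. N. Moskalev and V. K. Khersonskii, *Quantum Theory of Angular Momentum* (World Scientific, 1988), Chap. 7.
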